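\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{mainthrm}[thrm]{Main Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OQ}{\mathscr{O}_Q}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\uf}{\overline{f}}
\newcommand{\lf}{\underline{f}}

\begin{document}

\title{Prescribed distribution functions for arbitrary Cantor series expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Airey and Mance showed that if $q_n\to\infty$, then certain upper and lower distribution functions of $q_1\cdots q_nx \bmod 1$ along sparsely intersecting polynomial sequences are attained on a set of full Hausdorff dimension. We compute the dimension for every basic sequence, every set of polynomials and every choice of distribution functions. We also determine exactly which distribution functions can occur, and exactly which basic sequences always give dimension one.
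\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to one general theorem on the orbits attached to Cantor series expansions. Some preparation is needed to state it. We then present four applications, and give the proofs afterwards.

A \textbf{basic sequence} is a sequence $Q=(q_n)_{n\ge1}$ of integers $q_n\ge 2$. Put $M_0=1$ and $M_n=q_1\cdots q_n$. Every $x\in[0,1)$ has exactly one \textbf{$Q$-Cantor series expansion}
\[
x=\sum_{n\ge1}\frac{E_n}{M_n},\qquad 0\le E_n<q_n,\quad E_n\ne q_n-1\text{ infinitely often}.
\]
The part played in base $b$ by the sequence $(b^nx)$ falls to the orbit $\OQ(x)=(T_nx)_{n\ge0}$, where $T_nx=M_nx\bmod 1$. Early work on its distribution is due to T. \v{S}al\'at \cite{Salat} and J. Galambos \cite{Galambos}.

Let $\N=\{0,1,2,\dots\}$. For $A\subseteq\N$ and an interval of integers $I$, write $A(I)=\#(A\cap I)$ and $A(N)=A([0,N))$. An \textbf{asymptotic distribution function} (adf) is a non-decreasing function $f:[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$. No continuity is assumed. If $A$ is infinite, the \textbf{upper and lower adfs along $A$} of a sequence $\omega=(\omega_n)$ in $[0,1)$ are the upper and lower limits, as $N\to\infty$, of
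\[
t\mapsto \frac{\#\{n\in A: n<N,\ \omega_n<t\}}{A(N)}.
\]
Finitely many elements of $A$ do not affect them, so we identify sets with finite symmetric difference.

\begin{definition}
Let $\cA$ be a non-empty countable family of infinite subsets of $\N$. A \textbf{prescription} $F$ assigns two adfs $\uf_A,\lf_A$ to each $A\in\cA$. Let $\Omega(F)$ be the set of all sequences in $[0,1)$ whose upper and lower adfs along each $A\in\cA$ are $\uf_A$ and $\lf_A$. We call $F$ \textbf{admissible} if $\Omega(F)\ne\emptyset$, and we set
\[
\Phi_{Q,\cA,F}=\{x\in[0,1):\OQ(x)\in\Omega(F)\}.
\]
\end{definition}

All polynomials below are non-constant members of $\mathbb Z[X]$ with positive leading coefficient. A \textbf{polynomial set} of degree $d$ is a set $p(\N)\cap\N$ with $\deg p=d$. For a set $P$ of polynomials, let $\cA_P$ consist of the polynomial sets of all $p(mX+r)$ with $p\in P$ and $0\le r<m$, and write $\Phi_{Q,P,F}$ for $\Phi_{Q,\cA_P,F}$. Taking every $m$-th element of a set $A\in\cA_P$ splits it into $m$ \textbf{parts}, which again belong to $\cA_P$. A family of adfs $g=(g_A)_{A\in\cA_P}$ is \textbf{linear} if, for all $A$ and $m$, the function $g_A$ is the average of $g_B$ over the $m$ parts $B$ of $A$.

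Our starting point is the main theorem of \cite{AM}. In it, $P$ is required to be \emph{sparsely intersecting}. This forbids, in particular, two members of $P$ whose value sets share a positive proportion of each.

\begin{thrm}[D. Airey and B. Mance]\label{thm:AM}
Suppose that $q_n\to\infty$, that $P$ is sparsely intersecting, and that $(\uf_A)$ and $(\lf_A)$ are linear families with $\lf_A\le\uf_A$. Then $\dimh\Phi_{Q,P,F}=1$.
\end{thrm}

The theorem in \cite{AM} has a second part, on computability, which we do not pursue. The related results in \cite{AM2,Mance,WWX} on sets of full dimension also assume $q_n\to\infty$. We will remove all three hypotheses of Theorem~\ref{thm:AM}. Two more definitions are needed.

\begin{definition}
We say that $Q$ \textbf{separates} $\cA$ if for all $A,B\in\cA$, not necessarily distinct, the elements $c_1<c_2<\cdots$ of $A\cup B$ satisfy
\[
\lim_{J\to\infty}\frac1J\sum_{j=1}^J\frac{M_{c_j}}{M_{c_{j+1}}}=0 .
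\]
\end{definition}

Given $F$, let $\cT_F$ consist of the rationals in $(0,1)$ and the discontinuities in $(0,1)$ of all the $\uf_A$ and $\lf_A$. Enumerate $\cA\times\cT_F$ as a sequence of \textbf{tests} $(A_i,t_i)$, $i\ge1$. For an interval of integers $I=[a,b)$, put $M_I=M_b/M_a$ and
\[
S_i(I,\omega)=\#\{n\in A_i\cap I:\omega_n<t_i\},\qquad
v_k(I,\omega)=\Big(\frac{S_i(I,\omega)}{A_i(I)}\Big)_{1\le i\le k}.
\]
When $\omega=\OQ(x)$ we write $x$ in place of $\omega$.

\begin{definition}
The \textbf{local entropy} of $z\in\R^k$ on $I$ is
\[
h_k(I,z)=\inf_{\beta\in\R^k}\left\{\log\Big(M_I\int_0^1e^{\beta\cdot(v_k(I,x)-z)}\,dx\Big)+\frac{\|\beta\|_1}{k}\right\}.
\]
With $I_j=\mathbb Z\cap[(j-1)N/k,\,jN/k)$, we put
\begin{equation}\label{eq:Delta}
\Delta_Q(\omega)=\lim_{k\to\infty}\liminf_{N\to\infty}\frac1{\log M_N}\sum_{j=1}^k h_k\big(I_j,v_k(I_j,\omega)\big).
\end{equation}
\end{definition}

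For families of polynomial sets we will see that the limit in $k$ exists and lies in $\{-\infty\}\cup[0,1]$. We adopt the conventions $\log0=\sup\emptyset=\dimh\emptyset=-\infty$.

\begin{mainthrm}\label{thm:main}
Let $Q$ be any basic sequence.
\begin{enumerate}
\item For every family $\cA$ of polynomial sets and every prescription $F$,
\[
\dimh\Phi_{Q,\cA,F}=\sup_{\omega\in\Omega(F)}\Delta_Q(\omega).
\]
\item For every countable family $\cA$ of infinite sets, the following are equivalent:
\begin{enumerate}
\item $Q$ separates $\cA$;
\item $\dimh\Phi_{Q,\cA,F}=1$ for every admissible $F$;
\item $\Phi_{Q,\cA,F}\ne\emptyset$ for every admissible $F$.
\end{enumerate}
\item For every set $P$ of polynomials, a prescription on $\cA_P$ is admissible if and only if there is a non-empty set $\mathcal K$ of linear families such that, pointwise, $\uf_A=\sup_{g\in\mathcal K}g_A$ and $\lf_A=\inf_{g\in\mathcal K}g_A$ for all $A$.
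\end{enumerate}
\end{mainthrm}

By our conventions, part (1) also decides when the set is empty. If $q_n\to\infty$, then $Q$ separates every family. So Theorem~\ref{thm:AM} follows from (2) and the case $\#\mathcal K\le2$ of (3). When (a) fails, the proof gives an empty set already for a prescription in which $\uf=\lf$ is linear. Thus separation is the exact replacement for $q_n\to\infty$ in Theorem~\ref{thm:AM}.

Several ingredients of the proof are borrowed. In (2) we confine digits to short windows and estimate a Moran set, as in \cite{AM,AM2,WWX}. In (1) we count and concatenate approximately typical words, which is the usual method for a fixed base \cite{Colebrook,FFW,PS}. For the principle that the dimension of such a set is a supremum over its pieces, see H. Cajar \cite{Cajar}. The main new tool is Proposition~\ref{prop:glue}, a substitute for the specification property. It needs no assumption on $Q$, allows discontinuous adfs, and respects sets of density zero.

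\subsection{Application I: Colebrook's theorem for Cantor series}

C. M. Colebrook \cite{Colebrook} found the dimension of the set of $x$ for which $(b^nx)$ has a given adf. For Cantor series, J. Peyri\`ere \cite{Peyriere}, Y. Kifer \cite{Kifer}, and G. Iommi and B. Skorulski \cite{IS} gave formulas for sets defined by digit frequencies, assuming that the bases occur with limiting frequencies. Other non-autonomous problems of this type are treated in \cite{BRS,Fan,IK}. When true adfs are prescribed, the supremum in our formula disappears, with no assumption on $Q$.

\begin{thrm}\label{thm:colebrook}
Let $\cA$ be a family of polynomial sets and let $F$ be admissible, with $\uf_A=\lf_A=f_A$ for all $A$. Put $z_k=(f_{A_i}(t_i))_{i\le k}$. Then for every $Q$,
\[
\dimh\Phi_{Q,\cA,F}=\lim_{k\to\infty}\liminf_{N\to\infty}\frac1{\log M_N}\sum_{j=1}^kh_k(I_j,z_k).
\]
\end{thrm}

For regular $Q$ there is a closed formula even when $\uf\ne\lf$. Call $Q$ \textbf{stationary} if $\chi=\lim N^{-1}\log M_N$ exists and is finite and, for every $L$, each block has a limiting frequency among the blocks $(q_{nL+1},\dots,q_{nL+L})$, $n\ge0$. Periodic sequences are stationary, and so are almost all i.i.d.\ sequences with $\mathbb E\log q_1<\infty$. A similar class is studied by S. Farhangi and B. Mance \cite{FM}.

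\begin{thrm}\label{thm:stationary}
Let $Q$ be stationary and $P=\{X\}$, and let $F$ be any prescription. For $\beta\in\R^k$ the pressure
\[
\Pi(\beta)=\lim_{N\to\infty}\frac1N\log\Big(M_N\int_0^1e^{N\beta\cdot v_k([0,N),x)}\,dx\Big)
\]
exists. For a linear family $g$ put $h(g)=\inf_{k,\beta}\big(\Pi(\beta)-\sum_{i\le k}\beta_ig_{A_i}(t_i)\big)$. Let $\overline{\mathcal B}_i$, respectively $\underline{\mathcal B}_i$, be the set of linear families $g$ with $\lf\le g\le\uf$ for which $g_{A_i}(t_i)$ equals $\uf_{A_i}(t_i)$, respectively $\lf_{A_i}(t_i)$. Then
\[
\dimh\Phi_{Q,P,F}=\frac1\chi\,\inf_{i\ge1}\,\min\Big\{\sup_{\overline{\mathcal B}_i}h,\ \sup_{\underline{\mathcal B}_i}h\Big\}.
\]
The same holds for $\cA=\{\N\}$, with single adfs in place of linear families.
\end{thrm}

\subsection{Application II: Weakening the growth condition}

The condition in the first item below appears in \v{S}al\'at's comparison of $\OQ(x)$ with the sequence $(E_n/q_n)$ \cite{Salat}.

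\begin{thrm}\label{thm:growth}
Consider the assertion that $\dimh\Phi_{Q,P,F}=1$ for every admissible $F$.
\begin{enumerate}
\item For $P=\{X\}$, it holds if and only if $N^{-1}\sum_{n=1}^N1/q_n\to0$.
\item For the set $P$ of all polynomials, it holds if and only if, for every $p\in P$, the sequence $1/q_{p(n)}$ (defined for large $n$) has mean zero.
\item If the members of $P$ have distinct degrees, all at least $2$, it holds for every $Q$.
\end{enumerate}
\end{thrm}

\subsection{Application III: Sets that are empty or of full dimension}

A weaker condition than separation rules out intermediate dimensions.

\begin{thrm}\label{thm:dichotomy}
Let $\cA$ be a family of polynomial sets. Every set $\Phi_{Q,\cA,F}$ is empty or has dimension $1$ if and only if either $\cA$ has no member of degree $1$ or $(q_1\cdots q_N)^{1/N}\to\infty$.
\end{thrm}

\subsection{Application IV: Normality along arithmetic progressions}

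G. Myerson and A. D. Pollington \cite{MP} constructed a uniformly distributed sequence that is not uniformly distributed along any progression of difference $m\ge2$. By \cite{AM}, orbits of this kind occur on a set of full dimension when $q_n\to\infty$. We obtain a stronger irregularity. It is out of reach of Theorem~\ref{thm:AM}, since linear families $\lf\le\uf$ that agree on $\N$ agree on every progression.

\begin{thrm}\label{thm:AP}
Suppose that $N^{-1}\sum_{n=1}^N1/q_n\to0$. Then the set of $x$ such that $\OQ(x)$ is uniformly distributed, but has no adf along any arithmetic progression of difference $m\ge2$, has dimension $1$.
\end{thrm}

\section{Main theorem and construction}

We prove parts (3), (2) and (1) of Main Theorem~\ref{thm:main}, in that order.

\subsection{Tests and words}

A sequence lies in $\Omega(F)$ as soon as its upper and lower adfs take the prescribed values at all tests. Indeed, these functions are monotone, and $\cT_F$ is dense and contains the discontinuities of the prescribed functions. Call $\omega$ and $\omega'$ \textbf{equivalent} if
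\[
S_i([0,N),\omega)-S_i([0,N),\omega')=o(A_i(N))\quad\text{for all }i.
\]
Then $\Omega(F)$ is closed under equivalence. A finite set $\cT\subset(0,1)$ cuts $[0,1)$ into intervals $[u,u')$, which we call its \textbf{cells}. All partitions below are of this form.

A polynomial set $A$ of degree $d$ has $A(N)=cN^{1/d}+O(1)$ for some $c>0$. So for fixed $\gamma>0$, large $N$, and intervals $I\subseteq[0,N)$,
\begin{equation}\label{eq:count}
|I|\ge\gamma N\ \Rightarrow\ A(I)\ge\frac{\gamma}{2d}A(N),\qquad
|I|\le\gamma N\ \Rightarrow\ A(I)\le2\gamma^{1/d}A(N).
\end{equation}

The \textbf{word} of $x$ on $I=[a,b)$ is $(E_{a+1},\dots,E_b)$, and the \textbf{bases} on $I$ are $q_{a+1},\dots,q_b$. To specify the word is to specify which interval $[j/M_I,(j+1)/M_I)$ contains $T_ax$. Under Lebesgue measure the $M_I$ words on $I$ are equally likely, and words on disjoint intervals are independent. A word \textbf{forces} a property if every point with that word has the property. For $Y\subseteq[0,1)$, let $W(I,Y)$ be the number of words on $I$ of points of $Y$. We will often use the following fact:
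\begin{equation}\label{eq:grid}
\begin{gathered}
\text{an interval of length $\delta\ge4/M$ contains at least $\delta M/2$}\\
\text{intervals of the form $[j/M,(j+1)/M)$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:diag}
Suppose that $|e_{l,i}(n)|\le1$ and that $\sum_{n\in A_i,\,n<N}e_{l,i}(n)=o(A_i(N))$ whenever $i\le l$. If $0=N_1<N_2<\cdots$ increases fast enough and $l(n)=l$ for $N_l\le n<N_{l+1}$, then $\sum_{n\in A_i,\,n<N}e_{l(n),i}(n)=o(A_i(N))$ for every $i$.
\end{lem}

\begin{proof}
For $l\ge2$ take $N_l$ so large that, for $N\ge N_l$ and $i\le l'\le l$, all partial sums of $e_{l',i}$ over $A_i\cap[0,N)$ have absolute value at most $A_i(N)/l^2$. For $N_l\le N<N_{l+1}$ and $l>i$, the sum in question is then at most $N_i+2A_i(N)/l$ in absolute value.
\end{proof}

\subsection{Intersection of polynomial sequences}

A statement similar to the next lemma is derived in \cite{AM} from a theorem of Bilu and Tichy. For our purposes an elementary argument suffices.

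\begin{lem}\label{lem:poly}
Let $p$ and $\tilde p$ have the same degree. Either $\tilde p(X)=p(\theta X+\tau)$ for some rationals $\theta>0$ and $\tau$, or $\{n:\tilde p(n)\in p(\N)\}$ has density zero.
\end{lem}

\begin{proof}
If $d$ is the degree, then $p(u)^{1/d}$ and $\tilde p(u)^{1/d}$ differ from linear functions by $o(1)$ as $u\to\infty$. So the large solutions of $p(m)=\tilde p(n)$ satisfy $m=\theta n+\tau+o(1)$ for some reals $\theta>0$ and $\tau$. If $\theta$ is irrational, then these $n$ have density zero, because $(\theta n)$ is uniformly distributed mod $1$. If $\theta$ is rational, then $m-\theta n$ lies in a discrete subgroup of $\mathbb Q$. So if there are infinitely many solutions, then $\tau$ is rational and $\tilde p(n)=p(\theta n+\tau)$ infinitely often, hence identically.
\end{proof}

\begin{lem}\label{lem:splice}
Let $g^{(1)},g^{(2)},\dots$ be linear families on $\cA_P$. There are a sequence $\omega$ and integers $N_l$ with $N_{l+1}/N_l\to\infty$ such that, with $l(n)$ as in Lemma~\ref{lem:diag},
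\[
S_i([0,N),\omega)=\sum_{n\in A_i,\ n<N}g^{(l(n))}_{A_i}(t_i)+o(A_i(N))\qquad\text{for every }i.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:diag}, it is enough to find, for one linear family $g$ and one $l$, a sequence with $S_i([0,N),\omega)/A_i(N)\to g_{A_i}(t_i)$ for all $i\le l$.

Let $p_i$ define $A_i$. The first alternative of Lemma~\ref{lem:poly} is an equivalence relation on $p_1,\dots,p_l$. Within one class write $p_i=p(\theta_iX+\tau_i)$, and choose positive integers $m_i$ such that $\Lambda=m_i\theta_i$ does not depend on $i$. The $m_i$ parts of $A_i$ have the form $p(\Lambda\N+\tau)$. Up to finite sets, any two such sets are equal or disjoint.

Do this in every class, and list the distinct parts as $B_1,\dots,B_r$ in order of non-increasing degree. By Lemma~\ref{lem:poly}, the set $B_j\setminus(B_1\cup\dots\cup B_{j-1})$ has density one in $B_j$. Along this set, let $\omega$ visit the cells of $\{t_1,\dots,t_l\}$ with the frequencies given by $g_{B_j}$. Define $\omega$ arbitrarily elsewhere. The linearity of $g$ gives the required limits.
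\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}(3)]
Let $\omega\in\Omega(F)$. By Helly's selection theorem, every sequence $N\to\infty$ has a subsequence along which the empirical distribution functions of $\omega$ converge pointwise, along all $A\in\cA_P$ at once. Each of the $m$ parts of $A$ has $A(N)/m+O(1)$ elements below $N$, so the limit is a linear family. Take for $\mathcal K$ the set of all these limits.

Conversely, given $\mathcal K$, choose $g^{(l)}\in\mathcal K$ so that for every $i$ the upper and lower limits of $g^{(l)}_{A_i}(t_i)$, as $l\to\infty$, are $\uf_{A_i}(t_i)$ and $\lf_{A_i}(t_i)$. Take $\omega$ from Lemma~\ref{lem:splice}. The ratio $S_i([0,N),\omega)/A_i(N)$ stays between these two values up to $o(1)$, and it equals $g^{(l)}_{A_i}(t_i)+o(1)$ at $N=N_{l+1}$. So $\omega\in\Omega(F)$.
\end{proof}

\subsection{Homogeneous Moran sets and separation}

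The following is a form of the lower bound of D. Feng, Z. Wen and J. Wu \cite{FWW}.

\begin{lem}\label{lem:moran}
Let $n_1<n_2<\cdots$, and let $\cG_j$ be a set of at least two words on $J_j=[n_j,n_{j+1})$. Call $\lambda_j=\log(M_{J_j}/\#\cG_j)$ the \textbf{cost} of $J_j$. Suppose that $0\le s\le 1$ and
\[
\lambda_1+\dots+\lambda_j\le(1-s+o(1))\log M_{n_j}.
\]
Then the set of $x$ whose word on $J_j$ lies in $\cG_j$ for all $j$ is non-empty and has dimension at least $s$.
\end{lem}

\begin{proof}
Choose words independently and uniformly from the sets $\cG_j$, and choose the first $n_1$ digits uniformly. The resulting measure has no atoms, so almost every digit sequence is the expansion of a point of our set. An interval of length $r$, with $M_{n_{j+1}}^{-1}\le r<M_{n_j}^{-1}$, meets at most $3rM_{n_{j+1}}$ of the intervals determined by the first $n_{j+1}$ digits. Each of these has mass at most $e^{\lambda_1+\dots+\lambda_j}/M_{n_{j+1}}$. So the interval has mass at most $3r^{s-o(1)}$, and the mass distribution principle applies.
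\end{proof}

\begin{lem}\label{lem:thin}
If $Q$ separates $\cA$, then there is a set $G=\{n_1<n_2<\cdots\}$ such that $M_{n_{j+1}}/M_{n_j}\to\infty$ and $A\cap G$ has density one in $A$ for every $A\in\cA$.
\end{lem}

\begin{proof}
Fix $l$. For $a\in U=A_1\cup\dots\cup A_l$, let $w(a)$ be the least value of $\#(A_i\cap[0,a])$ over those $i\le l$ with $a\in A_i$. Say that distinct $a,b\in U$ \emph{conflict} if $1/l\le M_b/M_a\le l$. This implies $|a-b|\le l$. Remove from $U$ every $a$ that conflicts with some $b$ with $w(b)\le w(a)$. The remaining set $G_l$ has no conflicts.

Let $A,B\in\{A_1,\dots,A_l\}$. Consider those $a\in A\cap[0,N)$ that are removed because of an element $b\in B$ with $w(b)=\#(B\cap[0,b])$. For such $a$,
\[
\#\big((A\cup B)\cap[0,a]\big)\le\#(A\cap[0,a])+w(b)+l\le2A(N)+l.
\]
So $a=c_j$ in the enumeration of $A\cup B$, with $j\le2A(N)+l$. Moreover, one of $M_{c_{j+1}}/M_{c_j}$ and $M_{c_j}/M_{c_{j-1}}$ is at most $l$. By separation there are $o(A(N))$ such $a$. Summing over $B$, we see that $A\setminus G_l$ has density zero in $A$.

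Now apply Lemma~\ref{lem:diag} to the indicator functions of the sets $\N\setminus G_l$. Let $G$ be the union of the sets $G_l\cap[N_l,N_{l+1})$, each with its first element deleted. If $N_l$ grows fast enough, the deleted elements have density zero in every $A$, and $G$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}(2)]
Assume (a). Let $\omega\in\Omega(F)$, and take $G$ from Lemma~\ref{lem:thin}. Then $j^{-1}\log M_{n_j}\to\infty$. Let $\delta(k)$ be the least length of a cell of $\{t_1,\dots,t_k\}$. After discarding finitely many $n_j$, we can choose a non-decreasing sequence $k_j\to\infty$ with
\[
\delta(k_j)M_{n_{j+1}}/M_{n_j}\ge4,\qquad j\log(2/\delta(k_j))=o(\log M_{n_j}).
\]
Let $\cG_j$ consist of the words on $[n_j,n_{j+1})$ that force $T_{n_j}x$ into the cell of $\{t_1,\dots,t_{k_j}\}$ containing $\omega_{n_j}$. By \eqref{eq:grid}, $\#\cG_j\ge2$ and $\lambda_j\le\log(2/\delta(k_j))$. Lemma~\ref{lem:moran} gives a set of dimension $1$, and the orbit of each of its points is equivalent to $\omega$. This proves (b), which implies (c).

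Assume (c). Let $\alpha\in(0,1)$ be irrational, let $F$ be the prescription realized by the constant sequence $\alpha$, and take $x\in\Phi_{Q,\cA,F}$. For $A,B\in\cA$ and $\delta>0$, the $j$ with $|T_{c_j}x-\alpha|>\delta$ have density zero. Fix an integer $R\ge2$, and choose $\delta$ with $(R+1)\delta<\operatorname{dist}((R-1)\alpha,\mathbb Z)$. If $M_{c_{j+1}}/M_{c_j}=R$, then $T_{c_{j+1}}x\equiv RT_{c_j}x\pmod1$, so these two points cannot both be within $\delta$ of $\alpha$. Hence such $j$ have density zero. As this holds for every $R$, we get (a).
\end{proof}

\subsection{Words that imitate an orbit}

Fix a finite set $\cT\subset(0,1)$. Two points $x,y$ \textbf{agree} at time $n$ if $T_nx$ and $T_ny$ lie in the same cell of $\cT$. Let $\nu_K(I)$ be the largest number of disjoint intervals $J\subseteq I$ with $M_J>K$. The constants in the next two lemmas do not depend on $Q$.

\begin{lem}\label{lem:run}
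For each integer $K\ge2$ there are a partition $\xi$ of $[0,1)$ and an integer $\kappa=\kappa(K)\ge K$ with the following properties.
\begin{enumerate}
\item If $x$ and $y$ have the same word on $[a,b)$, and $T_bx$ and $T_by$ lie in the same member of $\xi$, then $x$ and $y$ disagree at no more than $\#\cT\cdot\nu_K([a,b))$ times $n\in[a,b]$.
\item If $J=[b,b')$ and $M_J\ge\kappa$, then at least $2M_J/\kappa$ words on $J$ force $T_by$ into any given member of $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a common denominator of the rational members of $\cT$. Let $\rho>0$ be at most $\operatorname{dist}((R-1)t,\mathbb Z)$ for all irrational $t\in\cT$ and all integers $2\le R\le K$. Choose $\xi$ with members shorter than $\rho$, and with endpoints that include the multiples of $1/D$ and the points $Rt\bmod1$ for $t\in\cT$ and $1\le R\le K$. Choose $\kappa\ge K$ so that all members have length at least $4/\kappa$. Then (2) follows from \eqref{eq:grid}.

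For (1), we may assume $T_bx<T_by$. Put $V_n=(T_nx,T_ny]$. The points disagree at $n$ exactly when $V_n$ meets $\cT$. For $a\le n\le n'\le b$, multiplication by $M_{n'}/M_n$ mod $1$ maps $V_n$ onto $V_{n'}$. Each $V_n$ is shorter than $\rho$, and $V_b$ contains no endpoint of $\xi$.

It follows that if $t\in\cT\cap V_n$, then $t$ is irrational and $M_b/M_n>K$. If also $t\in V_{n'}$ with $n<n'$, and $R=M_{n'}/M_n$, then $V_{n'}$ contains both $t$ and $Rt\bmod1$. Hence $R>K$. Thus, for each $t$, the times $n$ with $t\in V_n$, together with $b$, cut out disjoint intervals $J$ with $M_J>K$, one for each such time.
\end{proof}

\begin{lem}\label{lem:cluster}
For each $k$ there are $c>0$ and $\ell_0\ge1$ with the following property. For every $x$ and all times $n_1<\dots<n_j$ with $j\le k$, a proportion at least $c$ of the words on $[n_1,n_j+\ell_0)$ force agreement with $x$ at $n_1,\dots,n_j$.
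\end{lem}

\begin{proof}
Let $\xi$ be a partition, let $u\in[0,1)$, and let $1=R_1\mid R_2\mid\dots\mid R_j$ be positive integers. Let $U$ be the set of $u'\in[0,1)$ such that $R_iu'$ and $R_iu$ lie in the same member of $\xi$, mod $1$, for all $i$. We claim that $U$ has measure at least some $c(j,\xi)>0$ that depends only on $j$ and $\xi$.

We use induction on $j$. Let $\delta$ be the least length of a member of $\xi$, so that $c(1,\xi)=\delta$ works. Refine $\xi$ to $\xi'$ by adding the points $Rt\bmod1$, where $t$ is an endpoint of $\xi$ and $R\le4/\delta$. Let $U'$ be the set associated with $\xi'$, the point $R_2u\bmod1$, and the integers $R_i/R_2$ for $i\ge2$. Consider the copies $(l+U')/R_2$, for $0\le l<R_2$. If $R_2>4/\delta$, then by \eqref{eq:grid} at least $\delta R_2/2$ of them lie in $U$. If $R_2\le4/\delta$, then the copy containing $u$ lies in $U$, by the choice of $\xi'$. So we may take $c(j,\xi)=\delta\,c(j-1,\xi')/4$.

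Apply the claim to the cells of $\cT$, with $u=T_{n_1}x$ and $R_i=M_{n_i}/M_{n_1}$. The set $U$ is a union of half-open intervals, with at most $(\#\cT+1)\sum_iR_i\le2(\#\cT+1)R_j$ endpoints in $[0,1)$. The words on $[n_1,n_j+\ell_0)$ correspond to intervals of length at most $2^{-\ell_0}/R_j$. Those contained in $U$ therefore have total length at least $c(j,\xi)-2(\#\cT+1)2^{-\ell_0}$. Take $\ell_0$ large.
\end{proof}

For the rest of this section $\cA$ is a family of polynomial sets, and $\|\cdot\|$ is the maximum norm.

\begin{prop}\label{prop:glue}
For all $k\ge1$ and $\epsilon>0$ there is $C=C(k,\epsilon)$ such that, for each $\gamma>0$, the following holds for all large $N$. Let $I\subseteq[0,N)$ be an interval with $|I|\ge\gamma N$, and let $\emptyset\ne Y\subseteq[0,1)$. Then there is a set $\cG$ of words on $I$ with
\[
\#\cG\ge\max\big\{2,\ M_Ie^{-C|I|},\ W(I,Y)M_I^{-\epsilon}\big\},
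\]
such that every $y$ whose word lies in $\cG$ satisfies $\|v_k(I,y)-v_k(I,x)\|\le\epsilon$ for some $x\in Y$. If none of $A_1,\dots,A_k$ has degree $1$, we may also take $\#\cG\ge M_I^{1-\epsilon}$.
\end{prop}

\begin{proof}
Put $\cT=\{t_1,\dots,t_k\}$. Let $Z$ be the union of those $A_i$, $i\le k$, that have degree at least $2$. Let $\sigma\in(0,1)$ be smaller than the density of each of the other $A_i$, $i\le k$. Take $c$ and $\ell_0$ from Lemma~\ref{lem:cluster}.

In a set of degree at least $2$, the differences of consecutive elements tend to infinity. So all but finitely many maximal intervals of $\bigcup_{n\in Z}[n,n+\ell_0)$ contain at most $k$ elements of $Z$. Those that do, and that lie in $I$, are called \emph{clusters}. They cover all but $O(1)$ elements of $Z\cap I$, and their total length is $O(\sqrt N)$. The rest of $I$ consists of $O(\sqrt N)$ intervals, called \emph{gaps}.

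Suppose that no $A_i$ with $i\le k$ has degree $1$. Fix $x\in Y$, and take all words that force agreement with $x$ at the elements of $Z$ in the clusters. There are at least $M_Ie^{-O(\sqrt N)}$ of them. Since $M_I\ge2^{\gamma N}$, and $A_i(I)\to\infty$ by \eqref{eq:count}, all the assertions follow.

In general we use the following scheme, with a parameter $K$ taken from a finite set that depends only on $k$ and $\epsilon$. Take $\xi$ and $\kappa$ from Lemma~\ref{lem:run}, and put $\ell=\lceil\log_2\kappa\rceil$. In each gap longer than $\ell$, the last $\ell$ times form a \emph{connector}. We may also declare other single times $n$ in these gaps to be connectors, provided that $q_{n+1}\ge\kappa$. What remains of these gaps falls into \emph{runs} $[a,b)$, possibly empty. Each run is immediately followed by a connector $J=[b,b')$ with $M_J\ge\kappa$. Call a word on $I$ \emph{$x$-good} if
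\begin{itemize}
\item on each run it coincides with the word of $x$;
\item on each connector $[b,b')$ it forces $T_by$ into the member of $\xi$ containing $T_bx$;
\item on each cluster it forces agreement with $x$ at the elements of $Z$.
\end{itemize}
Let $y$ have an $x$-good word. Then $x$ and $y$ disagree at $O(1)$ times in $Z\cap I$. By Lemma~\ref{lem:run}, they disagree at no more than $k\sum\nu_K+O(\sqrt N)$ times in $I$, where the sum is over the runs. Hence, for large $N$, we have $\|v_k(I,y)-v_k(I,x)\|\le\epsilon$ provided that
\begin{equation}\label{eq:runs}
k\sum_{\text{runs }J}\nu_K(J)\le\epsilon\sigma|I|/2.
\end{equation}
We apply the scheme twice.

\emph{First application.} Fix an integer $R\ge4k/(\epsilon\sigma)$, and put $K_1=2$ and $K_{j+1}=\kappa(K_j)^R$. The ranges $(K_j^{1/R},\kappa(K_j))$, $1\le j\le R$, are disjoint. So for one $K=K_j$, at most $|I|/R$ of the bases on $I$ lie in $(K^{1/R},\kappa)$. Use this $K$, and declare every eligible single time to be a connector. Then all bases on the runs are less than $\kappa$. A subinterval $J$ of a run with $M_J>K$ is either longer than $R$ or carries a base in $(K^{1/R},\kappa)$. Thus $\sum\nu_K\le2|I|/R$, and \eqref{eq:runs} holds.

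Fix $x\in Y$. Each time in a run, and each connector, reduces the proportion of $x$-good words by a factor of at most $\kappa$. So there are at least $M_I\kappa^{-|I|}e^{-O(\sqrt N)}\ge M_Ie^{-C|I|}$ such words, where $C=1+\log\kappa(K_R)$. There are also at least two, since for large $N$ some gap is longer than $\ell$ and so contains a connector. If $\epsilon\log M_I\ge C|I|$, then $M_Ie^{-C|I|}\ge M_I^{1-\epsilon}\ge W(I,Y)M_I^{-\epsilon}$, and we are done.

\emph{Second application.} Suppose that $\log M_I<C|I|/\epsilon$. Choose $K$ with $\log K\ge2kC/(\epsilon^2\sigma)$, and declare no extra connectors. Since $\sum\nu_K\le\log M_I/\log K$, condition \eqref{eq:runs} holds. Let $M'$ be the product of the bases on $I$ outside the runs. The words of the points of $Y$ have at least $W(I,Y)/M'$ distinct restrictions to the runs. Each restriction extends to at least $M'e^{-O(\sqrt N)}$ words that are $x$-good for some $x\in Y$. This gives at least $W(I,Y)e^{-O(\sqrt N)}\ge W(I,Y)M_I^{-\epsilon}$ words. Let $\cG$ consist of these words together with those of the first application.
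\end{proof}

\subsection{The construction}

We first prove the dimension formula with a counting exponent in place of $\Delta_Q$. Let $Y_k(N,\omega)$ be the set of $x\in[0,1)$ such that
\[
|S_i([0,n),x)-S_i([0,n),\omega)|\le A_i(N)/k\qquad\text{for all }i\le k,\ n\le N.
\]
Put $W_k(N,\omega)=W([0,N),Y_k(N,\omega))$ and
\[
\Gamma_k(\omega)=\liminf_{N\to\infty}\frac{\log W_k(N,\omega)}{\log M_N},\qquad\Gamma(\omega)=\lim_{k\to\infty}\Gamma_k(\omega).
\]
The sequence $\Gamma_k(\omega)$ is non-increasing, with values in $\{-\infty\}\cup[0,1]$.

\begin{lem}\label{lem:upper}
For $s>0$, the set $\{x:\Gamma(\OQ(x))<s\}$ has dimension at most $s$.
\end{lem}

\begin{proof}
Fix $k$. By \eqref{eq:count} there is $R$ such that, for large $N$, we can cut $[0,N)$ into $R$ intervals $J$ with $A_i(J)\le A_i(N)/k$ for all $i\le k$. Classify the points $x$ by the numbers $S_i(J,x)$, $i\le k$. There are at most $(N+1)^{kR}$ classes, and the class of $x$ lies in $Y_k(N,x)$. So the set $\{x:W_k(N,x)\le M_N^s\}$ is covered by $(N+1)^{kR}M_N^s$ intervals of length $1/M_N$.

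For every $s'>s$ we have $\sum_N(N+1)^{kR}M_N^{s-s'}<\infty$. Hence the points that lie in infinitely many of these sets form a set of dimension at most $s$. Now take the union over $k$.
\end{proof}

\begin{lem}\label{lem:lower}
If $\Gamma(\omega)=s\ge0$, then the set of $x$ whose orbit is equivalent to $\omega$ is non-empty and has dimension at least $s$.
\end{lem}

\begin{proof}
Let $C_k\ge\max\{4,C(k,1/k)\}$ be increasing, and put $\eta_k=1/(kC_k)$. By \eqref{eq:count} and the definition of $\Gamma$, for each $k$ there are $k'\ge k$ and $N(k)\ge1/\eta_k$ such that the following hold for $N\ge N(k)$:
\begin{enumerate}
\item[(i)] Proposition~\ref{prop:glue} applies with $k$, $\epsilon=1/k$ and $\gamma=\eta_k^2$;
\item[(ii)] $\|v_k(J,x)-v_k(J,\omega)\|\le1/k$ for all $x\in Y_{k'}(N,\omega)$ and all intervals $J\subseteq[0,N)$ with $|J|\ge\eta_k^2N$;
\item[(iii)] $W_{k'}(N,\omega)\ge M_N^{s-1/k}$.
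\end{enumerate}
Cut $[N(1),\infty)$ into consecutive \emph{windows} $J=[a,a+\lceil\eta_ka\rceil)$. Here the \emph{level} $k=k_J$ is non-decreasing, and it tends to infinity so slowly that $a\ge N(k_J)$. Let
\[
Y_J=\{x:\|v_{k_J}(J,x)-v_{k_J}(J,\omega)\|\le1/k_J\}.
\]

Let $N$ be the right endpoint of a window of level $k$. Let $\mathcal J$ be the set of windows contained in $[\eta_kN,N)$; it includes the window ending at $N$. Every $J\in\mathcal J$ has level at most $k$ and length at least $\eta_k^2N$. By (ii), $Y_{k'}(N,\omega)\subseteq Y_J$ for $J\in\mathcal J$. So by (iii) these sets $Y_J$ are non-empty, and
\begin{equation}\label{eq:cost}
\sum_{J\in\mathcal J}\log\frac{M_J}{W(J,Y_J)}\le\log\frac{M_N}{W_{k'}(N,\omega)}\le\Big(1-s+\frac1k\Big)\log M_N.
\end{equation}

For every window $J$, apply Proposition~\ref{prop:glue} to $Y_J$ with parameters $k_J$ and $1/k_J$. We obtain a set $\cG_J$ whose cost satisfies both
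\[
\lambda_J\le C_{k_J}|J|\qquad\text{and}\qquad\lambda_J\le\log\frac{M_J}{W(J,Y_J)}+\frac{\log M_J}{k_J}.
\]
By the second bound and \eqref{eq:cost}, the windows in $\mathcal J$ have total cost at most $(1-s+o(1))\log M_N$. The earlier windows lie in $[0,2\eta_kN)$, so by the first bound their total cost is at most $2N/k$. By the first bound again, the window that starts at $N$ costs at most $2N/k$. Since $N\le\log_2M_N$, Lemma~\ref{lem:moran} gives a non-empty set of dimension at least $s$.

Every point $x$ of this set satisfies $\|v_{k_J}(J,x)-v_{k_J}(J,\omega)\|\le2/k_J$ on every window $J$. By \eqref{eq:count}, the window starting at $a$ contains only $o(A_i(a))$ elements of $A_i$. So $\OQ(x)$ is equivalent to $\omega$.
\end{proof}

It remains to identify $\Gamma$ with $\Delta_Q$. The rounding step in the next proof is the Shapley--Folkman argument \cite{Starr}.

\begin{lem}\label{lem:dual}
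For $j\le k$ let $z_j=z_j(k,N)\in\R^k$ satisfy $\|z_j-v_k(I_j,\omega)\|\to0$ as $N\to\infty$. Put
\[
D_k=\liminf_{N\to\infty}\frac1{\log M_N}\sum_{j=1}^kh_k(I_j,z_j).
\]
Then $D_k\to\Gamma(\omega)$. In particular, $\Delta_Q(\omega)=\Gamma(\omega)$.
\end{lem}

\begin{proof}
We first show that $D_k\ge\Gamma(\omega)$. We may assume that $\Gamma(\omega)\ge0$. Let $0<\epsilon<1/(2k)$. If $k'$ and then $N$ are large, the set $Y=Y_{k'}(N,\omega)$ is non-empty, and $\|v_k(I_j,x)-z_j\|\le\epsilon$ for all $x\in Y$ and all $j$. Proposition~\ref{prop:glue}, applied to $Y$ and $I_j$, gives a set $\cG_j$ of words that force $\|v_k(I_j,y)-z_j\|\le1/k$. The points with these words have measure $\#\cG_j/M_{I_j}$. Hence
\begin{equation}\label{eq:hG}
h_k(I_j,z_j)\ge\log\#\cG_j\ge\log W(I_j,Y)-\epsilon\log M_{I_j}.
\end{equation}
Since $\prod_jW(I_j,Y)\ge W_{k'}(N,\omega)$, we get $D_k\ge\Gamma(\omega)-\epsilon$. Let $\epsilon\to0$.

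Next we fix $k'$ and show that $D_k\le\Gamma_{k'}(\omega)+1/k$ for all large $k$. This will finish the proof. Let $N$ be large and assume, as we may, that all the $h_k(I_j,z_j)$ are finite. Write $I=I_j$, $z=z_j$ and $H=h_k(I,z)$. By \eqref{eq:count} we can cut $I$ into $R=R(k)$ intervals $B$ of nearly equal length, with $A_i(B)\le A_i(I)/k^2$ for all $i\le k$. Put
\[
u_B(x)=\big(S_i(B,x)/A_i(I)\big)_{i\le k},\qquad\text{so that}\qquad v_k(I,x)=\sum_Bu_B(x).
\]
The function $u_B$ takes at most $(N+1)^k$ values. For each value $u$, let $w_B(u)$ be the number of words on $B$ of points with $u_B(x)=u$. Then
\[
M_I\int_0^1e^{\beta\cdot v_k(I,x)}\,dx\le\prod_B\sum_uw_B(u)e^{\beta\cdot u}\le(N+1)^{kR}\prod_B\max_u w_B(u)e^{\beta\cdot u}.
\]
Let $\pi=(\pi_B)$ range over tuples of probability vectors on the values of the $u_B$. We have shown that
\[
H-kR\log(N+1)\le\inf_\beta\max_\pi\Big\{\sum_{B,u}\pi_B(u)\big(\log w_B(u)+\beta\cdot u\big)-\beta\cdot z+\frac{\|\beta\|_1}k\Big\}.
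\]
The expression in braces is continuous, convex in $\beta$ and affine in $\pi$, and $\pi$ ranges over a compact convex set. By the minimax theorem we may interchange the infimum and the maximum. So there is $\pi$ with
\[
\Big\|\sum_{B,u}\pi_B(u)u-z\Big\|\le\frac1k,\qquad\sum_{B,u}\pi_B(u)\log w_B(u)\ge H-kR\log(N+1).
\]

Keep the vector $\sum\pi_B(u)u$ fixed and maximize the second sum. This is a linear program with $R+k$ equality constraints, so it has an optimal solution with at most $R+k$ non-zero entries. Then all but at most $k$ of the $\pi_B$ are point masses. Let $u_B^*$ maximize $w_B$ on the support of $\pi_B$. As $u_B$ takes values in $[0,k^{-2}]^k$, we obtain
\[
\Big\|\sum_Bu_B^*-z\Big\|\le\frac2k,\qquad\prod_Bw_B(u_B^*)\ge e^H(N+1)^{-kR}.
\]
Apply Proposition~\ref{prop:glue} on each $B$ to the set $\{x:u_B(x)=u_B^*\}$, with $\epsilon=1/k$, and concatenate the words. This gives at least $e^H(N+1)^{-kR}M_I^{-1/k}$ words on $I$ that force $\|v_k(I,y)-z\|\le3/k$.

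Now concatenate over $j$. For $i\le k'$ and $n\le N$, the resulting words force
\[
|S_i([0,n),y)-S_i([0,n),\omega)|\le\frac4kA_i(N)+\max_jA_i(I_j).
\]
By \eqref{eq:count}, the right side is at most $A_i(N)/k'$ if $k$, and then $N$, are large. Therefore
\[
\log W_{k'}(N,\omega)\ge\sum_{j=1}^kh_k(I_j,z_j)-k^2R\log(N+1)-\frac1k\log M_N,
\]
and so $D_k\le\Gamma_{k'}(\omega)+1/k$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}(1)]
Let $s=\sup_{\omega\in\Omega(F)}\Gamma(\omega)$. Since $\Omega(F)$ is closed under equivalence, Lemma~\ref{lem:lower} gives $\dimh\Phi_{Q,\cA,F}\ge s$. Every $x\in\Phi_{Q,\cA,F}$ satisfies $0\le\Gamma(\OQ(x))\le s$, because $x\in Y_k(N,x)$. So the set is empty if $s=-\infty$. Otherwise it has dimension at most $s$, by Lemma~\ref{lem:upper}. Finally, $\Gamma=\Delta_Q$ by Lemma~\ref{lem:dual}.
\end{proof}

\section{Applications}

\subsection{Proofs of Theorem~\ref{thm:colebrook} and Theorem~\ref{thm:stationary}}

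\begin{proof}[Proof of Theorem~\ref{thm:colebrook}]
For every $\omega\in\Omega(F)$, \eqref{eq:count} shows that $v_k(I_j,\omega)\to z_k$ as $N\to\infty$. By Lemma~\ref{lem:dual}, $\Delta_Q(\omega)$ equals the stated limit for every such $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
For $\beta\in\R^k$ put
\[
\Pi_I(\beta)=\frac1{|I|}\log\Big(M_I\int_0^1e^{|I|\beta\cdot v_k(I,x)}\,dx\Big).
\]
We first show that $\Pi_I(\beta)$ has the same limit, as $N\to\infty$, for $I=[0,N)$ and for each $I=I_j$. Let $\rho_i$ be the density of $A_i$, and put
\[
\psi_I(x)=\sum_{i\le k}\beta_iS_i(I,x)/\rho_i=|I|\beta\cdot v_k(I,x)+O(1).
\]
Let $Z^+(I)$ and $Z^-(I)$ be the sums, over the words on $I$, of the largest and smallest values of $e^{\psi_I}$ on the points with that word. Then $Z^-(I)\le M_I\int e^{\psi_I}\le Z^+(I)$. Under concatenation, $Z^+$ is submultiplicative and $Z^-$ is supermultiplicative.

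Take $\kappa$ from Lemma~\ref{lem:run}, and treat the last $\lceil\log_2\kappa\rceil$ times of $I$ as a connector $J$. For each word on $I\setminus J$, choose $x$ with that word which maximizes $\psi_I$. At least $M_J/\kappa$ extensions of the word force $\psi_I\ge\psi_I(x)-O(\log M_I/\log K+\log\kappa)$. Taking $K$ large, we find that for every $\epsilon>0$,
\begin{equation}\label{eq:Z}
\log Z^+(I)\le\log Z^-(I)+\epsilon\log M_I+O_\epsilon(1).
\end{equation}

Let $L$ be a common multiple of the differences of $A_1,\dots,A_k$, and let $B=[nL,nL+L)$. The numbers $\log(Z^\pm(B)/M_B)$ are bounded in $n$, and for large $n$ they depend only on the bases on $B$. The limiting frequencies of the blocks of bases add up to $1$, because $\chi<\infty$. So these numbers have Ces\`aro means $\zeta_L^\pm$. By \eqref{eq:Z}, $\zeta_L^+-\zeta_L^-\le\epsilon\chi L+O_\epsilon(1)$. For each of our choices of $I$, all limit points of $\Pi_I(\beta)$ lie in $[\chi+\zeta_L^-/L,\ \chi+\zeta_L^+/L]$. Letting $L\to\infty$ and then $\epsilon\to0$ gives the claim. The convergence is locally uniform in $\beta$, because the $\Pi_I$ are uniformly Lipschitz. Rescaling $\beta$ gives
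\begin{equation}\label{eq:rescale}
h_k(I,z)=|I|\,\inf_\beta\big\{\Pi_I(\beta)-\beta\cdot z+\|\beta\|_1/k\big\}.
\end{equation}

For the upper bound, let $\omega\in\Omega(F)$ and fix $i$. As in the proof of Main Theorem~\ref{thm:main}(3), the empirical distribution functions of $\omega$ converge along some sequence of $N$ to a family $g\in\overline{\mathcal B}_i$. Fix a vector $\beta$, pad it with zeros, and use it in \eqref{eq:rescale} on every $I_j$. Along this sequence, the sum in \eqref{eq:Delta} is at most
\[
N\Big(\Pi(\beta)-\sum_{r}\beta_{r}\,g_{A_{r}}(t_{r})+\|\beta\|_1/k+o(1)\Big).
\]
Hence $\Delta_Q(\omega)\le h(g)/\chi$. The same argument applies to $\underline{\mathcal B}_i$.

For the lower bound, let $s$ be a real number such that every $\overline{\mathcal B}_i$ and every $\underline{\mathcal B}_i$ contains a family $g$ with $h(g)>s$. Note that $s<\Pi(0)=\chi$. List one such family from each set, each infinitely often, and apply Lemma~\ref{lem:splice}. We get $\omega\in\Omega(F)$ such that, for fixed $k$, each vector $z=v_k(I_j,\omega)$ is within $o(1)$ of $(g_{A_i}(t_i))_{i\le k}$ for a convex combination $g$ of the listed families.

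The function $h$ is concave, so $h(g)\ge s$. Thus on the ball $\|\beta\|_1\le k(\chi-s+1)$, the expression in braces in \eqref{eq:rescale} is at least $s+\|\beta\|_1/k-o(1)$. On the boundary of the ball this is $\chi+1-o(1)$, while the value at $\beta=0$ is $\chi+o(1)$. By convexity the infimum is attained inside the ball, so it is at least $s-o(1)$. Hence $\Delta_Q(\omega)\ge s/\chi$.

The proof for $\cA=\{\N\}$ is the same, since every adf $g$ extends to the linear family with $g_A=g$ for all $A$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:growth}, Theorem~\ref{thm:dichotomy} and Theorem~\ref{thm:AP}}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We check separation. Since $M_{c_{j+1}}/M_{c_j}\ge q_{c_{j+1}}$, it holds whenever $1/q_n$ has mean zero along every $A\in\cA_P$. This gives sufficiency in (1) and (2). For necessity, take $A=B=\N$ in (1). In (2), take the polynomial sets of $p-1$ and $p$.

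In (3), either $A$ and $B$ come from the same member of $P$, or one of them has density zero in $A\cup B$. In both cases $c_{j+1}-c_j\to\infty$ along a set of $j$ of density one. Finally, $M_{c_{j+1}}/M_{c_j}\ge2^{c_{j+1}-c_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that one of the two conditions holds and that $\Gamma(\omega)\ge0$. In \eqref{eq:hG} we may use the other bounds of Proposition~\ref{prop:glue}. They show that $\sum_j\log\#\cG_j$ is at least $\log M_N-CN$, and at least $(1-\epsilon)\log M_N$ if $\cA$ has no member of degree $1$. In either case $\Delta_Q(\omega)=1$.

Now suppose that some $A\in\cA$ has degree $1$ and that $\liminf N^{-1}\log M_N<\infty$. Let $F$ be the prescription realized by the zero sequence, so that $0\in\Phi_{Q,\cA,F}$. Let $\omega\in\Omega(F)$, and let $k$ and then $N$ be large. Every $x\in Y_k(N,\omega)$ has $T_nx<1/2$, and hence $E_{n+1}<q_{n+1}/2$, for at least nine tenths of the $n\in A\cap[0,N)$. The events $E_{n+1}<q_{n+1}/2$ are independent, and each has probability at most $2/3$. By Hoeffding's inequality, $W_k(N,\omega)\le M_Ne^{-cN}$, where $c>0$ depends only on $A$. So
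\[
0\le\dimh\Phi_{Q,\cA,F}\le1-c\limsup_{N\to\infty}\frac N{\log M_N}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
For $m\ge1$ and a progression $A$, let $g^{(m)}_A$ be the distribution function of the following measure. On $[r/m,(r+1)/m)$ it is uniform, with mass equal to the proportion of $A$ that is congruent to $r$ mod $m$. Each $g^{(m)}$ is a linear family with $g^{(m)}_{\N}(t)=t$. If $A$ has difference $m\ge2$, then $g^{(m)}_A\ne g^{(1)}_A$.

Put $\uf_A=\sup_mg^{(m)}_A$ and $\lf_A=\inf_mg^{(m)}_A$. This prescription $F$ is admissible by Main Theorem~\ref{thm:main}(3). By Theorem~\ref{thm:growth}(1), the set $\Phi_{Q,\{X\},F}$ has dimension $1$, and each of its points has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} D. Airey and B. Mance, \emph{Unexpected distribution phenomenon resulting from Cantor series expansions}, Adv. Math. \textbf{279} (2015), 372--404; arXiv:1403.3026.

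\bibitem{AM2} D. Airey and B. Mance, \emph{The Hausdorff dimension of sets of numbers defined by their $Q$-Cantor series expansions}, J. Fractal Geom. \textbf{3} (2016), 163--186.

\bibitem{BRS} B. B\'ar\'any, M. Rams and R. Shi, \emph{On the multifractal spectrum of weighted Birkhoff averages}, Discrete Contin. Dyn. Syst. (2022); arXiv:2006.06774.

\bibitem{Cajar} H. Cajar, \emph{Billingsley dimension in probability spaces}, Lecture Notes in Math., vol. 892, Springer, 1981.

\bibitem{Colebrook} C. M. Colebrook, \emph{The Hausdorff dimension of certain sets of nonnormal numbers}, Michigan Math. J. \textbf{17} (1970), 103--116.

\bibitem{Fan} A.-H. Fan, \emph{Multifractal analysis of weighted ergodic averages}, Adv. Math. \textbf{377} (2021), 107488.

\bibitem{FFW} A.-H. Fan, D.-J. Feng and J. Wu, \emph{Recurrence, dimension and entropy}, J. London Math. Soc. (2) \textbf{64} (2001), 229--244.

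\bibitem{FM} S. Farhangi and B. Mance, \emph{The theory of normality for dynamically generated Cantor series expansions}, arXiv:2512.01239.

\bibitem{FWW} D. Feng, Z. Wen and J. Wu, \emph{Some dimensional results for homogeneous Moran sets}, Sci. China Ser. A \textbf{40} (1997), 475--482.

\bibitem{Galambos} J. Galambos, \emph{Uniformly distributed sequences mod 1 and Cantor's series representation}, Czechoslovak Math. J. \textbf{26} (1976), 636--641.

\bibitem{IK} J. Imbierski and C. Kalle, \emph{Dimension of Besicovitch--Eggleston sets for non-autonomous systems with countable symbolic dynamics}, arXiv:2506.01803.

\bibitem{IS} G. Iommi and B. Skorulski, \emph{Hausdorff dimension of Cantor series}, arXiv:0911.3876.

\bibitem{Kifer} Y. Kifer, \emph{Fractal dimensions and random transformations}, Trans. Amer. Math. Soc. \textbf{348} (1996), 2003--2038.

\bibitem{Mance} B. Mance, \emph{On the Hausdorff dimension of countable intersections of certain sets of normal numbers}, J. Th\'eor. Nombres Bordeaux \textbf{27} (2015), 199--217.

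\bibitem{MP} G. Myerson and A. D. Pollington, \emph{Notes on uniform distribution modulo one}, J. Austral. Math. Soc. Ser. A \textbf{49} (1990), 264--272.

\bibitem{Peyriere} J. Peyri\`ere, \emph{Calculs de dimensions de Hausdorff}, Duke Math. J. \textbf{44} (1977), 591--601.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 929--956.

\bibitem{Salat} T. \v{S}al\'at, \emph{Zu einigen Fragen der Gleichverteilung (mod 1)}, Czechoslovak Math. J. \textbf{18} (1968), 476--488.

\bibitem{Starr} R. M. Starr, \emph{Quasi-equilibria in markets with non-convex preferences}, Econometrica \textbf{37} (1969), 25--38.

\bibitem{WWX} Y. Wang, Z. Wen and L. Xi, \emph{Some fractals associated with Cantor expansions}, J. Math. Anal. Appl. \textbf{354} (2009), 445--450.

\end{thebibliography}

\end{document}
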